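\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\post}{\mathrm{post}}
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\title{\textbf{When Pre-Trends Bound the Next Violation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Honest difference-in-differences assumes that the violation of parallel trends after treatment is at most $M$ times the
size of the pre-trends. We determine how likely this is when the violations form a stationary Gaussian sequence whose
serial correlation is unrestricted. For every number $K$ of pre-trends and every $M$, the next violation exceeds $M$ times
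their root mean square with probability at most eight times the Student tail $\Pr(|t_K|>M)$. With five pre-trends,
$M=3.17$ gives a $95\%$ guarantee. If older pre-trends are slowly discounted and the pre-period is long enough, white noise
is exactly the worst case at every level below $8.3\%$, and this threshold is sharp. The results give finite-sample
confidence intervals that need no standard error and no mixing condition. They also settle which covariate dates preserve
the benchmark in a stationary panel with feedback. A placebo window counts only if its covariates are measured at the same
lag as those of the post-period window.
\end{abstract}

\section{Introduction}

A difference-in-differences (DiD) estimate is the sum of a treatment effect and a violation of parallel trends. Before
treatment there is no effect, so the same comparison reveals the violation alone. Honest DiD uses these pre-trends as a
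yardstick. Building on Manski and Pepper (2018), Rambachan and Roth (2023) bound the violation after treatment by $M$
times the largest pre-trend and derive confidence sets that are valid whenever the bound holds.

Whether the bound holds is left to the researcher. Arora (2026) shows that this is no formality. A covariate measured late
in the pre-period records shocks to the outcome, and adjusting for it can flatten every pre-trend while the later
violation remains, so that no finite $M$ is enough. With a covariate measured early, $M=1$ is enough in his model if the
differential trend is the same in every window. But a trend that never changes could simply be subtracted. The bound is
needed because violations vary over time. This leaves open when past violations bound the next one, with what $M$, and
with what probability.

The obstacle is serial correlation, a familiar one in DiD (Bertrand, Duflo and Mullainathan, 2004). If the violations were
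independent normal variables, Student's distribution would give the answer. In practice they may be persistent or
cyclical, and five or ten pre-trends cannot tell us how. Unknown serial correlation is often fatal to inference. The usual
autocorrelation-robust tests of a mean have size one for every critical value (Preinerstorfer and P\"otscher, 2016).

This paper shows that the pre-trend benchmark is almost immune to it. Correlation makes the pre-trends carry less
information about the typical size of a violation. Under stationarity the same correlation ties the next violation to the
ones already seen. The two effects nearly cancel, for every autocovariance function at once.

Section~\ref{sec:main} states this precisely. Measure the pre-trends by their root mean square. Over all stationary
Gaussian sequences, the largest probability that the benchmark fails is within a factor of eight of its value under
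independence, for every $K$ and $M$ (Theorem~\ref{thm:equal}). A closed form gives valid budgets that exceed Student's
$5\%$ critical values by at most $27\%$ in Table~\ref{tab:M}. Discounting the older windows removes the gap. Independence
is then exactly the least favorable case in long pre-periods when $M>\sqrt3$, and it is not when $M<\sqrt3$
(Theorem~\ref{thm:exact}). The resulting band is asymptotically as short as the best band available to someone who knows
that the violations are independent and knows their variance (Corollary~\ref{cor:length}). The same budgets are valid for
the largest pre-trend. For that benchmark the common choice $M=1$ can fail half of the time however long the pre-period
is, while the smallest valid budget exceeds one by a term of order $1/K$ (Proposition~\ref{prop:max}).

Section~\ref{sec:dates} returns to covariates. In a stationary panel where outcomes and covariates respond to each other
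freely, we find the worst-case failure probability of every dating scheme (Proposition~\ref{prop:dates}). Measuring the
covariates at the start of each window keeps the full guarantee, even with serially correlated shocks. Measuring them at
one calendar date keeps none of it, whether the date is late or early.

The guarantees are probabilities over the draw of the violations, whereas the coverage of Rambachan and Roth (2023) is
conditional on their restriction. The closest work in this spirit is Kwon and Roth (2024), who put a Gaussian prior on the
violations and either specify it or estimate a parametric version from a long pre-period. Our bounds hold for all
stationary mean-zero Gaussian priors together. Comparing a new error with past ones goes back to the predictive test of
Chow (1960), which assumes independence. Andrews (2003) allows dependence as the pre-period grows. The conformal test of
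Chernozhukov, W\"uthrich and Zhu (2021) is exact under exchangeability and approximate under mixing, and de Chaisemartin
(2026) applies the conformal idea directly to pre-trends. Barber and Pananjady (2025) bound the coverage loss of conformal
prediction by measures of dependence such as mixing coefficients. These last four papers do not need normality. We use
normality in order to leave the dependence unrestricted. P\"otscher and Preinerstorfer (2018) work with the same class of
processes as we do. They give conditions under which autocorrelation-robust regression tests have some valid critical
value, and they search for it numerically. To our knowledge the worst case for the predictive ratio has not been
determined before, exactly or up to a constant.

Theorem~\ref{thm:exact} is a counterpart for serial correlation of the theorem of Bakirov and Sz\'ekely (2006), which
Ibragimov and M\"uller (2010) brought into econometrics. It says that the $t$-test on independent normal variables stays
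valid under unequal variances at levels up to $8.3\%$. Like them, we start from an integral formula for a Gaussian
quadratic form. We combine it with the classical factorization of a covariance determinant into prediction variances
(Grenander and Szeg\H{o}, 1958). The new step is to read every term of the formula as a problem of predicting the next
violation from noisy copies of the past, where stationarity gives inequalities that are tight at white noise.

Section~\ref{sec:setup} describes the setting, Sections~\ref{sec:main} and~\ref{sec:dates} give the results above, and
Section~\ref{sec:ci} adds sampling error and staggered adoption. The appendix contains a short procedure and all proofs.

\section{Honest difference-in-differences with random violations}
\label{sec:setup}

Let $\beta_t$ be the difference between treated and untreated units in the change of the untreated outcome over window
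$t$, after any covariate adjustment. Windows $1,\dots,K$ precede treatment, so $\beta_1,\dots,\beta_K$ are the placebo
estimands. Window $K+1$ is the post-period window. Its contrast is $m=\mathrm{ATT}+\beta_\post$, where
$\beta_\post=\beta_{K+1}$.

\begin{assumption}[Stationary violations]\label{ass:stat}
The sequence $(\beta_t)_{t\in\mathbb Z}$ is stationary and Gaussian with mean zero.
\end{assumption}

The variance and the autocorrelations are unknown and arbitrary. The assumption covers long memory, roots close to one,
exact cycles, and a permanent differential trend drawn from a centered normal law of any variance. Since our upper bounds
are uniform, they also hold for mixtures of such sequences, for instance with a heavy-tailed random scale. The assumption
excludes a treatment date chosen in response to the violations.

For a discount factor $\lambda\in(0,1]$ measure the pre-trends by
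\[
  R_\lambda=\Bigl(\sum_{s=1}^Kq_s\beta_{K+1-s}^2\Bigr)^{1/2},\qquad
  q_s=\frac{\lambda^{s-1}}{1+\lambda+\dots+\lambda^{K-1}}.
\]
The band $[m\pm MR_\lambda]$ misses the effect exactly when $|\beta_\post|>MR_\lambda$. For $M>0$ define
\[
  \bar P(K,\lambda,M)=\sup\Pr\bigl(|\beta_\post|>MR_\lambda\bigr),
\]
with the supremum over all sequences that satisfy Assumption~\ref{ass:stat}. Let $P_0(K,\lambda,M)$ be the same
probability under white noise, so that $P_0(K,1,M)=\Pr(|t_K|>M)$. Because $R_\lambda\le\max_{s\le K}|\beta_s|$, the
relative-magnitude restriction with budget $M$ holds with probability at least $1-\bar P(K,\lambda,M)$.

\section{Serial correlation barely weakens the benchmark}
\label{sec:main}

An example shows why stationarity matters. Take five pre-trends and a post-period violation, all standard normal. If they
are independent, $M=2.57$ gives coverage of $95\%$. If the five pre-trends are copies of one draw and the post-period
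violation is a fresh draw, the ratio is Cauchy and the budget must be $12.7$. Equal variances alone therefore give little
protection. The second case is not stationary, however. If each pre-trend repeats the previous one, so must the
post-period violation, and then $M=1$ suffices. The first theorem shows that no intermediate pattern does much harm.

\begin{theorem}[Student's tail under any serial correlation]\label{thm:equal}
For every $K\ge1$ and $M>0$,
\begin{enumerate}
\item $\Pr(|t_K|>M)\le\bar P(K,1,M)\le8\Pr(|t_K|>M)$,
\item with $a=M^2/K$ and $\Psi=\max_{L\in\{1,\dots,K\}}La(1+a)^{K-L}$,
\[
  \bar P(K,1,M)\le\frac2\pi\arcsin\bigl(\Psi^{-1/2}\bigr)\qquad\text{whenever }\Psi\ge1,
\]
and $\Psi\ge(1+a)^K/e$ whenever $M\ge1$.
\end{enumerate}
\end{theorem}

By part (i), $K$ correlated pre-trends are worth a full $K$ degrees of freedom. We do not claim that eight is the best
constant. It cannot be below $3.15$, because a constant sequence makes the benchmark fail surely when $M$ is just under
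one. Part (ii) is the better bound at conventional levels and gives Table~\ref{tab:M}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccccccccc}
\hline
$K$ & 1 & 2 & 3 & 4 & 5 & 6 & 8 & 10 & 20 & $\infty$\\
\hline
necessary & 12.71 & 4.30 & 3.18 & 2.78 & 2.57 & 2.45 & 2.31 & 2.23 & 2.09 & 1.96\\
sufficient & 12.75 & 4.96 & 3.80 & 3.38 & 3.17 & 3.04 & 2.91 & 2.81 & 2.64 & 2.47\\
\hline
\end{tabular}
\caption{Budgets $M$ for $95\%$ coverage with equal weights. The first row is Student's critical value. The second solves
$\Psi=1/\sin^2(0.025\pi)$, rounded up, and is valid under any serial correlation. The last column is the limit in $K$.}
\label{tab:M}
\end{table}

\subsection{A discounted benchmark}

Giving more weight to recent windows strengthens the tie between the benchmark and the next violation, and it leads to an
exact answer. Write $w_s=M^2q_s$, and let
\[
  \nu(dz)=\frac{dz}{\pi z\sqrt{z-1}},
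\]
which is a probability measure on $(1,\infty)$. For $z\ge1$ and $\eta,\varepsilon\in[0,1)$ define
\begin{align*}
  G(z,\eta)&=\max_{0\le J<K}\Bigl(1+\frac{z}{1-\eta}\sum_{s>J}w_s\Bigr)
             \prod_{s\le J}\Bigl(1+\frac{zw_s}{1-\eta+\eta\lambda^s}\Bigr),\\
  B(\varepsilon)&=\int_1^{1/\varepsilon}\frac{\nu(dz)}{(1-\varepsilon z)\sqrt{G(z,\varepsilon z)}}.
\end{align*}

\begin{proposition}[One parameter bounds every autocorrelation]\label{prop:reduce}
For every $K$, $\lambda$ and $M$,
\[
  B(0)=P_0(K,\lambda,M)\le\bar P(K,\lambda,M)\le\sup_{0\le\varepsilon<1}B(\varepsilon).
\]
\end{proposition}

The search over all autocovariance functions is thus replaced by a search over one number, which measures how predictable
the sequence is. If $B$ peaks at zero, the bound is attained by white noise. The next theorem gives conditions for this.

\begin{theorem}[White noise is least favorable]\label{thm:exact}
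Let $\lambda_K\in(0,1)$ satisfy $\lambda_K\to1$ and $\lambda_K^K\to0$, and let $M_K\to M\in(0,\infty)$.
\begin{enumerate}
\item If $M>\sqrt3$, then $\bar P(K,\lambda_K,M_K)=P_0(K,\lambda_K,M_K)$ for all sufficiently large $K$.
\item If $M<\sqrt3$, then $\bar P(K,\lambda_K,M_K)>P_0(K,\lambda_K,M_K)$ for all sufficiently large $K$.
\item Fix instead any $K\ge3$ and any $\lambda$ with $1+\lambda+\dots+\lambda^{K-1}<K/2$. Then
$\bar P(K,\lambda,M)=P_0(K,\lambda,M)$ for all sufficiently large $M$.
\end{enumerate}
\end{theorem}

Part (i) is an equality at finite $K$. Beyond some length of the pre-period, no stationary Gaussian sequence fails more
often than white noise. The proof does not give that length, and we have not proved exactness at the $5\%$ level for
short pre-periods. Numerically it seems to set in early. With $K=5$, $\lambda=0.6$ and $M=2.8$, a rough quadrature gives
$B\approx0.049$, $0.047$, $0.044$, $0.039$ and $0.034$ at $\varepsilon=0$, $0.2$, $0.5$, $0.8$ and $\varepsilon\to1$. No
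result depends on these figures.

\begin{corollary}[Robustness is asymptotically free]\label{cor:length}
Let $0<\alpha<2\Phi(-\sqrt3)\approx0.083$, let $\lambda_K=1-K^{-1/2}$, and choose $M_K$ so that
$P_0(K,\lambda_K,M_K)=\alpha$. Write $\sigma^2=\Var(\beta_\post)$ and $c=\Phi^{-1}(1-\alpha/2)$. For large $K$ the band
$[m\pm M_KR_{\lambda_K}]$ has worst-case coverage exactly $1-\alpha$. Its expected length is at most $2M_K\sigma$, and
$M_K\to c$. Any set built from the pre-trends that contains $\beta_\post$ with probability $1-\alpha$ under white noise
has expected length at least $2c\sigma$ under white noise, even if it uses $\sigma$.
\end{corollary}

\subsection{The largest pre-trend}

Let $\bar P_{\max}(K,M)$ be the supremum of $\Pr(|\beta_\post|>M\max_{s\le K}|\beta_s|)$ under
Assumption~\ref{ass:stat}. All the upper bounds above apply to it. In long pre-periods smaller budgets are enough.

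\begin{proposition}[The relative-magnitude budget]\label{prop:max}
\leavevmode
\begin{enumerate}
\item $\bar P_{\max}(K,1)=1/2$ for every $K$.
\item There is an absolute constant $C$, and for each $\alpha\in(0,1/2)$ a constant $c_\alpha>0$, such that
\[
  1+c_\alpha/K\le\inf\{M:\bar P_{\max}(K,M)\le\alpha\}\le\exp\bigl(C/(\alpha K)\bigr).
\]
The upper bound remains true over all stationary sequences with log-concave finite-dimensional laws, which include
Gaussian sequences with any fixed mean.
\item Over all stationary mean-zero sequences, the supremum of the failure probability is one for every $K$ and $M$.
\end{enumerate}
\end{proposition}

A breakdown value of one is therefore weak evidence, however many pre-trends support it. Part (iii) shows that no budget
can be justified without some assumption on the distribution of the violations.

\section{The benchmark needs a common covariate lag}
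\label{sec:dates}

We now ask which covariate adjustments preserve these guarantees. The model has group-level shocks, as in Donald and Lang
(2007), and lets the outcome and the covariates affect each other at all leads and lags.

\begin{assumption}[Stationary panel with feedback]\label{ass:panel}
For a binary treatment $D_i$ that does not affect the covariates,
\[
  (\Delta Y_{it}(0),X_{it})=a_t+\Gamma_{D_i,t}+V_{it}.
\]
The period effects $a_t$ are arbitrary. The gap $(\delta_t^Y,\delta_t^X)=\Gamma_{1,t}-\Gamma_{0,t}$ is a stationary
mean-zero Gaussian sequence. The unit-level sequence $V_{it}=(V_{it}^Y,V_{it}^X)$ is stationary with finite variance, is
independent of $D_i$ and the group shocks, and has $\Var(V_{it}^X)$ nonsingular.
\end{assumption}

The adjusted violation of window $t$ at lag $\ell$ is the coefficient on $D$ in the cross-sectional linear projection of
$\Delta Y_t(0)$ on $(1,D,X_{t-\ell})$, with the group shocks held fixed. A dating assigns integer lags
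$\ell_1,\dots,\ell_K,\ell_\post$ to the windows. Let $S=\{s\le K:\ell_s=\ell_\post\}$.

\begin{proposition}[Which windows count]\label{prop:dates}
If all lags are equal, the adjusted violations satisfy Assumption~\ref{ass:stat}. For an arbitrary dating, the supremum
under Assumption~\ref{ass:panel} of the probability that the relative-magnitude restriction fails equals
\[
  \sup\Pr\Bigl(|\beta_\post|>M\max_{s\in S}|\beta_s|\Bigr),
\]
where this supremum is under Assumption~\ref{ass:stat} and an empty maximum is zero. In particular it equals one for every
$M$ if the covariates are measured at a single calendar date.
\end{proposition}

Two examples show the masking at work. In both, $\delta^Y_t$ equals the same normal variable $\xi$ in every period.
Suppose first that $V^Y$ is white noise and the covariate is the sum of the last $K$ changes in the outcome. Measured at
date $K$, it has slope $1/K$ in each placebo window and slope zero afterward. All pre-trends vanish and
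$\beta_\post=\xi$. This is the mechanism of Arora (2026). Suppose next that $V^X$ is white noise,
$V_t^Y=V^X_{t-1}+\dots+V^X_{t-K}$ and $\delta^X_t=\xi$. Measured at date $0$, the covariate has slope one in each placebo
window and slope zero afterward. Again all pre-trends vanish and $\beta_\post=\xi$.

The second example does not contradict Arora's result for early covariates, whose budget of one rests on the early value
affecting the trend equally in all windows. It shows what happens when the predictive power of that value fades. A common
lag needs no such condition, because whatever the adjustment does to the placebo windows it also does to the post-period
window.

\section{Sampling error and staggered adoption}
\label{sec:ci}

Stationary Gaussian sampling error can be absorbed into the violation, so the bounds apply directly to estimates.
Consider $n\ge2$ units with $Y_{it}(0)=\mu_i+a_t+E_{it}$, where the vector of changes $(E_{it}-E_{i,t-1})_{i\le n}$ is a
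stationary mean-zero Gaussian sequence. Dependence across units and over time is unrestricted. Take an estimator
\[
  \hat\tau=\sum_{i,t}c_{it}Y_{it},\qquad \sum_ic_{it}=0\ \text{ for all }t,\qquad\sum_tc_{it}=0\ \text{ for all }i,
\]
with target $\tau=\sum_{i,t}c_{it}(Y_{it}-Y_{it}(0))$. The coefficients and the adoption dates are fixed or independent
of $E$. Choose a shift $H\ge1$ such that the placebo estimates $\hat\tau_s=\sum_{i,t}c_{it}Y_{i,t-sH}$ for $s=1,\dots,K$
use only untreated observations.

\begin{corollary}[An interval without a standard error]\label{cor:ci}
The interval $\hat\tau\pm M(\sum_sq_s\hat\tau_s^2)^{1/2}$ contains $\tau$ with probability at least
$1-\bar P(K,\lambda,M)$. If $\sum_tt\,c_{it}=0$ for every $i$, the same holds when arbitrary unit-specific linear trends
are added to $Y_{it}(0)$.
\end{corollary}

The corollary covers one treated and one untreated unit, continuous doses, and event-study aggregates over cohorts. In a
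comparison with never-treated units, the average effect over the first $H$ treated periods uses the shift $H$. Weights
fitted to the pre-period outcomes are not covered, since they depend on $E$.

\section{Conclusion}

Pre-trends bound the next violation with a known probability when the violations are stationary and Gaussian, and their
serial correlation need not be known, estimated or limited. With equal weights, ignoring it multiplies the failure
probability by at most eight. With slow discounting and a long pre-period, ignoring it costs nothing at conventional
levels. Covariates leave these guarantees intact when they are measured at the same lag in every window. Three questions
remain open. They are the best constant in Theorem~\ref{thm:equal}, the shortest pre-period for which
Theorem~\ref{thm:exact} holds at the $5\%$ level, and the budget needed when the adjustment is fitted to the pre-trends.

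\appendix
\section{A step-by-step procedure}

\begin{enumerate}[label=\textbf{\arabic*.}]
\item \textbf{Fix the comparison.} Choose the weights and one lag for each time-varying covariate without using the
pre-trends.
\item \textbf{Shift it back.} Repeat the comparison in $K$ equally spaced earlier windows, moving the covariate dates
along with the outcome dates.
\item \textbf{Set the budget.} With equal weights use Theorem~\ref{thm:equal}(ii). With discounting, fix $\lambda$ in
advance and take $M$ with $\sup_\varepsilon B(\varepsilon)\le\alpha$.
\item \textbf{Form the band.} Add to and subtract from the estimate $M$ times the weighted root mean square of the
placebos.
\end{enumerate}

\section{Proofs}

Write $U_s=\beta_{K+1-s}$ for $s=0,\dots,K$, and let $\Sigma=(\gamma_{|i-j|})$ be the covariance matrix of $U$. We bound
\[
  P=\Pr\Bigl(U_0^2>\sum_{s=1}^Kw_sU_s^2\Bigr).
\]
The event is open. Adding white noise of vanishing variance and using the portmanteau theorem, we may therefore assume in
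all upper bounds on $P$ that $\Sigma$ is positive definite.

Let $W=\mathrm{diag}(0,w_1,\dots,w_K)$. For $x\ge0$ set
\[
  v(x)=\bigl[(\Sigma^{-1}+xW)^{-1}\bigr]_{00},\qquad z(x)=xv(x),\qquad\Delta(x)=\det(I+x\Sigma W).
\]
Then
\begin{equation}\label{eq:min}
  1/v(x)=\min\bigl\{\xi'\Sigma^{-1}\xi+x\,\xi'W\xi:\ \xi_0=1\bigr\}.
\end{equation}
Let $\xi=\xi(x)$ be the minimizer and put $\kappa(x)=v(x)\,\xi'\Sigma^{-1}\xi\in(0,1]$, so that
\begin{equation}\label{eq:kappa}
  z(x)\sum_{s=1}^Kw_s\xi_s^2=1-\kappa(x).
\end{equation}
The envelope theorem gives $(1/v)'=\xi'W\xi$, and hence $d\log z/d\log x=\kappa$. Taking $\xi=e_0$ in \eqref{eq:min} shows
that $v$ is bounded away from zero, so $z$ increases from $0$ to $\infty$. Multiplying $\Sigma$ by $c>0$ leaves $P$
unchanged and replaces $z(x)$ by $z(cx)$. We may thus normalize $z(1)=v(1)=1$. Using $\xi(1)$ as a trial vector in
\eqref{eq:min} gives
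\begin{equation}\label{eq:tangent}
  v(x)\ge\frac1{\kappa(1)+(1-\kappa(1))x}\qquad\text{for all }x\ge0.
\end{equation}

\begin{lemma}[Integral formula]\label{lem:formula}
The function $F(x)=\Delta(x)(z(x)-1)/(x-1)$ equals $\prod_{i=1}^K(1+m_ix)$ for some $m_i>0$, and
$F(1)=\kappa(1)\Delta(1)$. Moreover
\[
  P=\int F(x)^{-1/2}\,\nu(dx)=\int(\kappa^2\Delta)^{-1/2}\,\nu(dz),
\]
where in the last integral $\kappa$ and $\Delta$ are evaluated at the $x$ with $z(x)=z$.
\end{lemma}

\begin{proof}
By the law of inertia, $\Sigma^{1/2}(e_0e_0'-W)\Sigma^{1/2}$ has one positive eigenvalue $m_0$ and $K$ negative
eigenvalues $-m_i$. The formula for the determinant of a rank-one update gives
\[
  (1-m_0x)\prod_{i=1}^K(1+m_ix)=\det\Sigma\cdot\det(\Sigma^{-1}+xW-xe_0e_0')=\Delta(x)(1-z(x)).
\]
The right side vanishes at $x=1$, so $m_0=1$. This identifies $F$, and $F(1)=\Delta(1)z'(1)=\kappa(1)\Delta(1)$. It also
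shows that $P=\Pr(Z_0^2>\sum_im_iZ_i^2)$ for independent standard normal $Z_i$. Craig's (1991) formula states that
$\Pr(Z_0^2>t)=\frac2\pi\int_0^{\pi/2}\exp(-t/(2\sin^2\theta))\,d\theta$ for $t\ge0$. With $x=1/\sin^2\theta$ it reads
\begin{equation}\label{eq:craig}
  \Pr(Z_0^2>t)=\int e^{-tx/2}\,\nu(dx).
\end{equation}
Setting $t=\sum_im_iZ_i^2$ and taking expectations gives the first expression for $P$. That expression equals
$\pi^{-1}\int_1^\infty\{\Delta(x)(z(x)-1)\}^{-1/2}\,dx/x$, and $dx/x=dz/(\kappa z)$ gives the second.
\end{proof}

Under white noise $v\equiv1$ and $F(x)=\prod_s(1+w_sx)=G(x,0)$. Hence $P_0=B(0)$.

\begin{lemma}[Shifting the prediction problem]\label{lem:shift}
For $0\le J<K$ let $\Delta_J(x)$ be the principal minor of $I+x\Sigma W$ on the indices $J+1,\dots,K$. Then
\[
  \Delta(x)\ge\Delta_J(x)\prod_{s\le J}\bigl(1+xw_sv(\lambda^sx)\bigr),\qquad
  \Delta_J(x)\ge1+xv(0)\sum_{s>J}w_s.
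\]
\end{lemma}

\begin{proof}
Let $O_s(x)=\sqrt{xw_s}\,U_s+N_s$, with $N_s$ standard normal and independent of each other and of $U$. Then
$v(x)=\Var(U_0\mid O_1(x),\dots,O_K(x))$. Also $\Delta_J(x)$ is the determinant of the covariance matrix of
$O_{J+1}(x),\dots,O_K(x)$, and $\Delta=\Delta_0$. Factoring into conditional variances,
\[
  \Delta(x)=\Delta_J(x)\prod_{s\le J}\bigl(1+xw_s\Var(U_s\mid O_{s+1}(x),\dots,O_K(x))\bigr).
\]
Since $w_{s+j}=\lambda^sw_j$, stationarity shows that the conditional variance in this product equals
$\Var(U_0\mid O_1(\lambda^sx),\dots,O_{K-s}(\lambda^sx))$. Conditioning on $s$ further observations can only lower it, so
it is at least $v(\lambda^sx)$. The second claim follows from $v(0)=\gamma_0$ and from $\det(I+A)\ge1+\mathrm{tr}A$ for
positive semidefinite $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Here $\lambda=1$ and $w_s=a$. We prove (ii) first.

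(ii) By \eqref{eq:tangent}, $v(0)\ge1/\kappa(1)$. Lemma~\ref{lem:shift} with $x=1$ and $J=K-L$ gives
\[
  F(1)=\kappa(1)\Delta(1)\ge La(1+a)^{K-L},
\]
so $F(1)\ge\Psi$. The polynomial $F$ has nonnegative coefficients and $F(0)=1$. Hence $F(x)\ge1+(\Psi-1)x$ for $x\ge1$.
If $\Psi\ge1$, then \eqref{eq:craig} gives
\[
  P\le\int\bigl(1+(\Psi-1)x\bigr)^{-1/2}\nu(dx)=\Pr\bigl(Z_0^2>(\Psi-1)Z_1^2\bigr)=\frac2\pi\arcsin(\Psi^{-1/2}).
\]
If $M\ge1$, take $L=\lceil1/a\rceil\le K$. The function $b\mapsto Lb(1+b)^{-L}$ increases as long as $(L-1)b\le1$, and so
it increases on $[1/L,a]$. Thus $La(1+a)^{-L}\ge(1+1/L)^{-L}\ge1/e$.

(i) White noise gives the lower bound. For the upper bound, first suppose that $K<5/a+2$, so that $d=Ka/(1+a)\le5$. We
have $P\le\sqrt e\,(1+a)^{-K/2}$. This follows from $P\le F(1)^{-1/2}$ when $M\ge1$, and the right side exceeds one when
$M<1$. The inequalities $(1+ax)^K\le(1+a)^Ke^{d(x-1)}$ and $1/x\ge e^{-(x-1)}$ give
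\[
  P_0\ge\frac{(1+a)^{-K/2}}{\pi}\int_0^\infty e^{-(d/2+1)t}\,t^{-1/2}\,dt\ge\frac{(1+a)^{-K/2}}{\sqrt{3.5\,\pi}}.
\]
Therefore $P/P_0\le\sqrt{3.5\,\pi e}<8$.

Now suppose that $K\ge5/a+2$. Fix $x\ge1$, put $g=az(x)\ge a$, and let $L=\lfloor5/g\rfloor+2\le K$. Write $v,\kappa,\xi$
for the values at $x$. Passing to a subvector of $\xi$ and the matching block of $\Sigma$ can only reduce
$\xi'\Sigma^{-1}\xi$. For the coordinates $0$ and $k$ this gives
\[
  \frac\kappa v\ge\frac{(1+\xi_k)^2}{2(\gamma_0+\gamma_k)}+\frac{(1-\xi_k)^2}{2(\gamma_0-\gamma_k)}
  \ge\frac{|1-\xi_k^2|}{\sqrt{\gamma_0^2-\gamma_k^2}}.
\]
Hence $\gamma_0^2-\gamma_k^2\ge(v/\kappa)^2(1-2\xi_k^2)$. By \eqref{eq:kappa}, $\sum_{k\ge1}\xi_k^2\le1/g$. For positive
semidefinite $A$, $\det(I+A)$ is at least the sum of the $2\times2$ principal minors of $A$. Therefore
\[
  \kappa^2\Delta_{K-L}\ge\kappa^2(xa)^2\sum_{k=1}^{L-1}(L-k)(\gamma_0^2-\gamma_k^2)
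  \ge g^2(L-1)\Bigl(\frac L2-\frac2g\Bigr)=\frac{g(L-1)(gL-4)}2.
\]
The choice of $L$ gives $g(L-1)>5$ and $gL-4>1+g$.

If $g>5$, then $L=2$ and $\kappa^2\Delta_{K-L}\ge\frac5{12}(1+g)^L$. If $g\le5$, comparing derivatives shows that
$\log(1+g)\le5g/(5+g)$. Then $(1+g)^{L-1}\le e^5$, and so $\kappa^2\Delta_{K-L}\ge\frac52e^{-5}(1+g)^L$. Both constants
exceed $1/64$. Lemma~\ref{lem:shift} now gives $\kappa^2\Delta\ge(1+az)^K/64$ at every $z\ge1$, and the second formula of
Lemma~\ref{lem:formula} gives $P\le8P_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
For $\varepsilon\in[0,1)$ let $\zeta=\zeta(x)=x/(1-\varepsilon+\varepsilon x)$, which maps $(1,\infty)$ onto
$(1,1/\varepsilon)$. Direct computation gives, for $\theta\ge0$,
\begin{equation}\label{eq:change}
  \frac{\zeta-1}{x-1}=1-\varepsilon\zeta,\qquad
  \frac{x}{1-\varepsilon+\varepsilon\theta x}=\frac{\zeta}{1-\varepsilon\zeta+\varepsilon\zeta\theta},\qquad
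  \nu(dx)=\frac{\nu(d\zeta)}{\sqrt{1-\varepsilon\zeta}}.
\end{equation}
Consequently
\begin{equation}\label{eq:Bx}
  B(\varepsilon)=\int F_\varepsilon(x)^{-1/2}\,\nu(dx),\qquad
  F_\varepsilon(x)=(1-\varepsilon\zeta)\,G(\zeta,\varepsilon\zeta).
\end{equation}
Take $\varepsilon=1-\kappa(1)$ and $x>1$. By \eqref{eq:tangent}, $z(x)\ge\zeta$, so
$(z(x)-1)/(x-1)\ge1-\varepsilon\zeta$. Apply \eqref{eq:tangent} to $v(\lambda^sx)$ and $v(0)$ in Lemma~\ref{lem:shift},
and use the middle identity of \eqref{eq:change} with $\theta=\lambda^s$ and $\theta=0$. This gives
$\Delta(x)\ge G(\zeta,\varepsilon\zeta)$. Hence $F\ge F_\varepsilon$ on $(1,\infty)$, and $P\le B(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
In (i) and (ii) limits are taken as $K\to\infty$, and we drop the index $K$ from $\lambda$, $w_s$, $G$ and $B$. We have
$w_s=M_K^2(\lambda^{s-1}-\lambda^s)/(1-\lambda^K)$. So $\max_sw_s\to0$, and the measure with mass $w_s$ at $\lambda^s$
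converges weakly to $M^2$ times Lebesgue measure on $[0,1]$. It follows that $G(z,0)\to e^{M^2z}$, and \eqref{eq:craig}
gives $B(0)\to2\Phi(-M)$. The choice $J=K-1$ shows that
\begin{equation}\label{eq:Glow}
  G(z,\eta)\ge\prod_{s=1}^K\Bigl(1+\frac{zw_s}{1-\eta+\eta\lambda^s}\Bigr).
\end{equation}
For every $J<K$ we also have
\begin{equation}\label{eq:GJ}
  (1-\eta)G(z,\eta)\ge z\Bigl(\sum_{s>J}w_s\Bigr)\prod_{s\le J}\Bigl(1+\frac{zw_s}{1-\eta+\eta\lambda^s}\Bigr).
\end{equation}
With $J=0$ this gives $F_\varepsilon\ge M_K^2$, so the integrands in \eqref{eq:Bx} are uniformly bounded.

(i) By Proposition~\ref{prop:reduce} it suffices to show that $B(\varepsilon)\le B(0)$ for all $\varepsilon$ once $K$ is
large. Otherwise there is a subsequence with $B(\varepsilon_K)>B(0)$ and $\varepsilon_K\to\varepsilon\in[0,1]$. We rule
out the three possibilities for $\varepsilon$.

\emph{Case $\varepsilon=1$.} Fix $x>1$ and $\delta\in(0,1)$, and choose $J$ with $\lambda^J\to\delta$. Since $\zeta\ge1$
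and $\varepsilon_K\zeta\to1$, inequality \eqref{eq:GJ} gives
\[
  \liminf F_{\varepsilon_K}(x)\ge M^2\delta\exp\Bigl(M^2\int_\delta^1\frac{d\theta}\theta\Bigr)=M^2\delta^{1-M^2}.
\]
Letting $\delta\to0$ shows that $F_{\varepsilon_K}(x)\to\infty$. Then $B(\varepsilon_K)\to0$, a contradiction.

\emph{Case $0<\varepsilon<1$.} Put $u=\varepsilon/(1-\varepsilon)$, so that $1-\varepsilon\zeta=1/(1+ux)$. Since
$\int_0^1d\theta/(1-\eta+\eta\theta)=-\eta^{-1}\log(1-\eta)$, inequality \eqref{eq:Glow} gives
\[
  \liminf F_{\varepsilon_K}(x)\ge(1+ux)^{M^2/\varepsilon-1}.
\]
(When $M^2/\varepsilon$ is an integer, this limit belongs to the family of Student tails in Bakirov and Sz\'ekely's
theorem. We need all real values and argue directly.) Let $r=\sqrt{1+u}-1$, $y(x)=(1+r)x/(1+rx)$ and
$f(x)=\varepsilon^{-1}\log(1+ux)-y(x)$. Using $u=2r+r^2$,
\begin{align*}
  \frac d{dx}\bigl[3f(x)-\log(1+ux)-\log(1+rx)\bigr]
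  &=\frac{3+2u}{1+ux}-\frac r{1+rx}-\frac{3(1+r)}{(1+rx)^2}\\
  &=\frac{r^2\,[2(x-1)^2+(1+u)x^2]}{(1+ux)(1+rx)^2}>0.
\end{align*}
The bracket on the left vanishes at $x=0$. So for $x>0$ we have $3f(x)>\log(1+ux)+\log(1+rx)>0$, and the first inequality
remains true with $M^2$ in place of $3$. Equivalently,
\[
  (1+ux)^{M^2/\varepsilon-1}>(1+rx)\,e^{M^2y(x)}.
\]
The map $y$ is the map $\zeta$ with $r$ in place of $u$, so $\nu(dy)=(1+rx)^{-1/2}\nu(dx)$ by \eqref{eq:change}. Hence
\[
  \limsup B(\varepsilon_K)\le\int_1^{1+1/r}e^{-M^2y/2}\,\nu(dy)<2\Phi(-M),
\]
again a contradiction.

\emph{Case $\varepsilon=0$.} Here $\varepsilon_K>0$. Choose $J$ with $\lambda^J\to1/2$. For large $K$ we have
$\sum_{s>J}w_s\ge M^2/7$, and $\{1,\dots,J\}$ splits into three groups of total weight at least $M^2/7$ each. Then
\eqref{eq:GJ} gives
\begin{equation}\label{eq:z4}
  (1-\eta)G(z,\eta)\ge(M^2z/7)^4\qquad\text{for all }z\ge1\text{ and }\eta\in[0,1).
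\end{equation}
So the part of \eqref{eq:Bx} with $\zeta>1/(2\varepsilon_K)$ is $O(\varepsilon_K^2)$.

For $b,t>0$ and $p=b/(1+b)$, the weighted arithmetic-geometric mean inequality gives
$(1+b/t)/(1+b)\ge t^{-p}\ge e^{p(1-t)}$. Applied to \eqref{eq:Glow}, it yields
\[
  G(z,\eta)\ge G(z,0)\,e^{\eta N(z)},\qquad N(z)=\sum_s(1-\lambda^s)\frac{zw_s}{1+zw_s}\longrightarrow\frac{M^2z}2.
\]
Therefore
\[
  \frac{B(\varepsilon_K)-B(0)}{\varepsilon_K}\le\int_1^{1/(2\varepsilon_K)}
  \frac1{\varepsilon_K}\Bigl(\frac{e^{-\varepsilon_KzN(z)/2}}{1-\varepsilon_Kz}-1\Bigr)
  \frac{\nu(dz)}{\sqrt{G(z,0)}}+O(\varepsilon_K).
\]
The integrand is at most $2z/\sqrt{G(z,0)}$, which is uniformly bounded by \eqref{eq:z4}. It converges pointwise to
$z(1-M^2z/4)e^{-M^2z/2}$. By the reverse Fatou lemma, the upper limit of the left side is at most
\[
  \frac1\pi\int_1^\infty\Bigl(1-\frac{M^2z}4\Bigr)\frac{e^{-M^2z/2}}{\sqrt{z-1}}\,dz
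  =\sqrt{\frac2\pi}\,\frac{e^{-M^2/2}}{M}\cdot\frac{3-M^2}4<0.
\]
This contradicts $B(\varepsilon_K)>B(0)$ and proves (i).

(ii) Let $U_s=\sum_{j=1}^{k/2}(A_j\cos\omega_js+A_j'\sin\omega_js)$ for an even $k$, distinct $\omega_j\in(0,\pi)$ and
independent standard normal coefficients. For $\omega\notin2\pi\mathbb Z$ we have
$|\sum_sq_se^{i\omega s}|\le2q_1/|1-\lambda e^{i\omega}|\to0$. Hence $R_\lambda^2\to\frac12\sum_j(A_j^2+A_j'^2)$, while
$U_0=\sum_jA_j$. The ratio $U_0/R_\lambda$ converges in law to $\sqrt k$ times a coordinate of a uniform point on the unit
sphere of $\mathbb R^k$. By Stirling's formula, the density of this limit is
\[
  \frac{\Gamma(k/2)}{\sqrt{\pi k}\,\Gamma((k-1)/2)}\Bigl(1-\frac{t^2}k\Bigr)^{(k-3)/2}
  =\phi(t)\Bigl(1-\frac{t^4-6t^2+3}{4k}+O(k^{-2})\Bigr),
\]
uniformly on $[-M,M]$. Its mass outside that interval is $2\Phi(-M)+\phi(M)M(3-M^2)/(2k)+O(k^{-2})$. For a large fixed $k$
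this exceeds $2\Phi(-M)=\lim P_0$.

(iii) Write $y=1/x\le1$ and $\bar\lambda=K^{-1}\sum_{s=0}^{K-1}\lambda^s<1/2$. Take $M$ so large that
$h=\sum_s1/w_s<1$. The term $J=K-1$ of $G$ gives
\[
  F_\varepsilon(x)\ge\prod_{s=1}^K\frac{(1-\varepsilon)y+w_s}{(1-\varepsilon)y+\varepsilon\lambda^{s-1}}.
\]
Each numerator is at least $(y+w_s)(1-\varepsilon/w_s)$, so their product is at least
$(1-\varepsilon h)\prod_s(y+w_s)$. By the arithmetic-geometric mean inequality and convexity, the square root of the
product of the denominators is at most $(1-\varepsilon)y^{K/2}+\varepsilon\bar\lambda^{K/2}$. Put
$b=\bar\lambda^{K/2}\prod_sw_s^{-1/2}$. Integrating, and using
$\sqrt{1-\varepsilon h}\ge1-\varepsilon+\varepsilon\sqrt{1-h}$,
\[
  B(\varepsilon)\le\frac{(1-\varepsilon)B(0)+\varepsilon b}{\sqrt{1-\varepsilon h}}
  \le\max\Bigl\{B(0),\frac b{\sqrt{1-h}}\Bigr\}.
\]
As $M\to\infty$ we have $h\to0$ and $B(0)\prod_sw_s^{1/2}\to\int x^{-K/2}\nu(dx)$. Since $\int x^{-1}\nu(dx)=1/2$, Jensen's
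inequality shows that this limit is at least $2^{-K/2}>\bar\lambda^{K/2}$. So the maximum is $B(0)$ for large $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
The function $P_0(K,\lambda_K,\cdot)$ is decreasing and converges to $2\Phi(-\,\cdot\,)$, so $M_K\to c>\sqrt3$.
Theorem~\ref{thm:exact}(i) gives the coverage, and $\E R_\lambda\le(\E R_\lambda^2)^{1/2}=\sigma$ gives the length. Under
white noise $\beta_\post$ is independent of the pre-trends. Given them, a set of length $l$ contains it with probability at
most $2\Phi(l/(2\sigma))-1$. This function is concave and increasing in $l\ge0$, so Jensen's inequality gives
$\E l\ge2c\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Under Assumption~\ref{ass:stat} the pair $(U_0,U_1)$ is exchangeable, so $\bar P_{\max}(K,1)\le\Pr(|U_0|>|U_1|)\le1/2$.
For the lower bounds, fix $\delta\in(0,\pi/4)$ and take the stationary Gaussian sequence $U_s=A\cos(\psi-s\delta/K)$, with
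$A$ Rayleigh and $\psi$ an independent uniform angle. With probability $1/2-2\delta/\pi$, the angle $\psi$ lies in
$(-\pi/2+\delta,-\delta)$ modulo $\pi$. All $K+1$ arguments then lie in $(-\pi/2,-\delta)$, where $\log\cos$ has derivative
above $\delta$. Hence $|U_0|>(1+\delta^2/K)\max_{1\le s\le K}|U_s|$. Letting $\delta\to0$ proves (i). Choosing $\delta$
with $1/2-2\delta/\pi>\alpha$ proves the lower bound in (ii).

For the upper bound we use the theorem of Lata\l a (1999). There is an absolute constant $C_0$ such that
$\E\log\|Z\|\ge\log\E\|Z\|-C_0$ for every norm and every log-concave random vector $Z$. Assume that the sequence is not
identically zero and put $T_k=\max_{1\le s\le k}|U_s|$. By stationarity,
\[
  d_k:=\E\log^+(|U_0|/T_k)=\E\log T_{k+1}-\E\log T_k,
\]
and $d_k$ is nonincreasing in $k$. Let $j=\lceil(K+1)/2\rceil$. Then $\E T_{K+1}\le2\E T_j$, so
\[
  \tfrac K2\,d_K\le\sum_{k=j}^Kd_k=\E\log T_{K+1}-\E\log T_j\le\log2+C_0.
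\]
For $M>1$, Markov's inequality bounds the failure probability by $C/(K\log M)$ with $C=2(\log2+C_0)$. This proves (ii).

For (iii), take $N>K$ and let $\beta_t=\pm(M+1)^{(t+\theta)\bmod N}$, with one fair random sign for the whole sequence and
$\theta$ uniform on $\{0,\dots,N-1\}$ and independent of the sign. This sequence is stationary with mean zero, and the
benchmark fails with probability at least $1-K/N$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dates}]
In both groups the slope on $X_{t-\ell}$ is $b_\ell=\Var(V^X_{it})^{-1}\Cov(V^X_{i,t-\ell},V^Y_{it})$, which does not depend
on $t$. The coefficient on $D$ is therefore $\delta^Y_t-b_\ell'\delta^X_{t-\ell}$. For fixed $\ell$ this is a stationary
mean-zero Gaussian sequence, which is the first claim. Dropping the windows outside $S$ can only enlarge the failure event,
so the stated supremum is an upper bound.

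Conversely, let $(\beta_t)$ satisfy Assumption~\ref{ass:stat} and write $\ell=\ell_\post$. Take a scalar covariate with
$V^X$ white noise, $V^Y_{it}=V^X_{i,t-\ell}$, $\delta^Y_t=0$ and $\delta^X_t=-\beta_{t+\ell}$. The slope is one at lag
$\ell$ and zero at every other lag. So the adjusted violation equals $\beta_t$ in the post-period window and in the
windows of $S$, and it is zero in the others. With a single calendar date all lags are distinct, so $S$ is empty.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ci}]
Condition on the coefficients and the adoption dates, and let $U_s=\sum_{i,t}c_{it}Y_{i,t-sH}(0)$. The two zero-sum
conditions remove $\mu_i$ and $a_t$. The second also makes $U_s$ a fixed finite linear combination of the changes in $E$,
shifted by $sH$ periods. So $(U_s)$ is stationary and Gaussian with mean zero. Moreover $U_0=\hat\tau-\tau$ and
$U_s=\hat\tau_s$ for $1\le s\le K$, which gives the coverage. The condition $\sum_tt\,c_{it}=0$ removes unit-specific linear
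trends from every $U_s$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andrews, D. W. K. (2003). End-of-sample instability tests. \emph{Econometrica} 71, 1661--1694.

Arora, P. (2026). When covariates mask pre-trends. arXiv:2611.03079.

Bakirov, N. K. and G. J. Sz\'ekely (2006). Student's $t$-test for Gaussian scale mixtures. \emph{Journal of Mathematical
Sciences} 139, 6497--6505.

Barber, R. F. and A. Pananjady (2025). Predictive inference for time series: why is split conformal effective despite
temporal dependence? arXiv:2510.02471.

Bertrand, M., E. Duflo and S. Mullainathan (2004). How much should we trust differences-in-differences estimates?
\emph{Quarterly Journal of Economics} 119, 249--275.

Chernozhukov, V., K. W\"uthrich and Y. Zhu (2021). An exact and robust conformal inference method for counterfactual and
synthetic controls. \emph{Journal of the American Statistical Association} 116, 1849--1864.

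Chow, G. C. (1960). Tests of equality between sets of coefficients in two linear regressions. \emph{Econometrica} 28,
591--605.

Craig, J. W. (1991). A new, simple and exact result for calculating the probability of error for two-dimensional signal
constellations. \emph{Proceedings of IEEE MILCOM}, 571--575.

de Chaisemartin, C. (2026). Using pre-trends for inference in difference-in-differences. arXiv:2607.21312.

Donald, S. G. and K. Lang (2007). Inference with difference-in-differences and other panel data. \emph{Review of Economics
and Statistics} 89, 221--233.

Grenander, U. and G. Szeg\H{o} (1958). \emph{Toeplitz Forms and Their Applications}. University of California Press.

Ibragimov, R. and U. K. M\"uller (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{Journal
of Business and Economic Statistics} 28, 453--468.

Kwon, S. and J. Roth (2024). (Empirical) Bayes approaches to parallel trends. \emph{AEA Papers and Proceedings} 114.
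arXiv:2404.11839.

Lata\l a, R. (1999). On the equivalence between geometric and arithmetic means for log-concave measures. In \emph{Convex
Geometric Analysis}, MSRI Publications 34, 123--127.

Manski, C. F. and J. V. Pepper (2018). How do right-to-carry laws affect crime rates? Coping with ambiguity using
bounded-variation assumptions. \emph{Review of Economics and Statistics} 100, 232--244.

P\"otscher, B. M. and D. Preinerstorfer (2018). Controlling the size of autocorrelation robust tests. \emph{Journal of
Econometrics} 207, 406--431.

Preinerstorfer, D. and B. M. P\"otscher (2016). On size and power of heteroskedasticity and autocorrelation robust tests.
\emph{Econometric Theory} 32, 261--358.

Rambachan, A. and J. Roth (2023). A more credible approach to parallel trends. \emph{Review of Economic Studies} 90,
2555--2591.
\endgroup

\end{document}
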